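# Mean Field Behavior of Wolff Dynamics: Cutoff and Exact Scaling Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wolff algorithm is analyzed rigorously for the Ising model of $n$ fully connected spins. Throughout the critical window, the finite size scaling functions of the relaxation time and of the integrated autocorrelation time are determined exactly. On the ordered side they tend to $3/2$ and $3/4$ of a sweep. The algorithm exhibits cutoff at every temperature. At criticality, where single spin dynamics has none, the cutoff occurs after $\frac14\log n$ sweeps and has a Gaussian profile.

## I. Introduction

The representation of Fortuin and Kasteleyn [1] turns correlations of a ferromagnet into connection probabilities of random clusters. Swendsen and Wang (SW) [2] made it into a Monte Carlo method by assigning new spins to whole clusters. Wolff [3] then proposed to grow and flip a single cluster in each step.

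Such methods are compared through the exponent $z$ that governs the growth of the relaxation time with the linear size at criticality. Time is counted in sweeps, each of which handles on average as many spins as the system contains. The classical value of $z$ is that of the fully connected model, whose effective linear size is $n^{1/4}$.

For SW dynamics this model is well understood. Ray, Tamayo and Klein [4] found $z=1$. Long, Nachmias, Ning and Peres [5] proved that the critical mixing time has order $n^{1/4}$. Blanca and Song [6] proved cutoff, an abrupt fall of the distance to equilibrium from one to zero, at low temperatures.

Less is known about Wolff dynamics. The simulations of Tamayo, Brower and Klein [7] were consistent with $z=0$. Persky, Ben-Av, Kanter and Domany (PBKD) [8] derived $z=0$ below $T_c$, with a relaxation time of $3/4$ of a sweep, from a recursion for the magnetization that neglects fluctuations. Inside the critical window they measured the scaling function numerically. Rigorous results exist for the one-dimensional chain [9], but we know of no published ones for the fully connected model.

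The present work goes beyond PBKD in three respects. First, we compute their scaling function exactly, which proves $z=0$ in the whole window and recovers $3/4$ as a limit. Second, we find the relaxation time of the full spin configuration. On the ordered side it tends to $3/2$ and is governed by rare disordered states, a possibility raised by Nightingale and Blöte [10]. Third, we prove cutoff and locate it at every temperature. This includes the critical window, where single spin dynamics has no cutoff [11].

## II. The Model

### A. Definitions and results

The spins $\sigma_1,\dots,\sigma_n=\pm1$ have Hamiltonian $-\frac1{2n}\sum_{i\ne j}\sigma_i\sigma_j$. With $M=\sum_i\sigma_i$ and $m=M/n$, the Gibbs measure is $\pi(\sigma)\propto e^{\beta M^2/2n}$, and $\beta_c=1$. Put $q=e^{-2\beta/n}$ and $p=1-q$.

A Wolff step picks a uniform seed, activates each bond between equal spins with probability $p$, and flips the cluster of the seed. Its kernel $P$ is reversible for $\pi$. In equilibrium the mean size of the flipped cluster is $\chi=\pi(M^2)/n$ [1,3], so a sweep consists of $n/\chi$ steps.

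We study three quantities, with time counted in steps:

- the total variation distance $d(t)=\max_\sigma\|P^t(\sigma,\cdot)-\pi\|_{TV}$;
- the relaxation time $\tau_{rel}=1/(1-\max|\lambda|)$, the maximum being over nontrivial eigenvalues of $P$;
- the integrated time $\tau_{int}=\frac12+\sum_{t\ge1}\mathrm{Corr}_\pi(|M_0|,|M_t|)$.

The critical window is $\beta=1+an^{-1/2}$ with $a\in\mathbb R$ fixed. There we set
$$x=M/n^{3/4},\qquad V(x)=\frac{x^4}{12}-\frac{ax^2}{2},\qquad L=2\big(\partial^2-V'\partial\big).$$
Let $\langle\cdot\rangle$ be the average under $\mu(dx)\propto e^{-V}dx$. By Stirling's formula, the law $\bar\pi$ of $M$ is proportional to $\exp[-V(x)+O((1+x^6)n^{-1/2})]$ for $|m|\le n^{-1/5}$, and it is at most $Cn^{-3/4}e^{-cx^4}$ everywhere. In particular $\chi/\sqrt n=\langle x^2\rangle+O(n^{-1/2})$.

In $L^2(\mu)$ the operator $-L$ has simple eigenvalues $0=\lambda_0<\lambda_1<\cdots$, whose eigenfunctions alternate in parity. For even $f$, put $\bar f=f-\langle f\rangle$ and
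$$\Sigma(f)=2\big\langle\bar f\,(-L)^{-1}\bar f\big\rangle=\Big\langle\Big(e^{V(x)}\int_{|x|}^\infty\bar f(y)e^{-V(y)}dy\Big)^2\Big\rangle .$$

**Theorem 1.** *In the critical window, as $n\to\infty$,*
$$\frac{\chi}{n}\tau_{rel}\to S(a)=\frac{\langle x^2\rangle}{\min\{\lambda_2,\ \lambda_1+2a\}},\qquad \frac{\chi}{n}\tau_{int}\to S_{int}(a)=\frac{\langle x^2\rangle\,\Sigma(|x|)}{2\,\mathrm{Var}_\mu|x|}.$$
*The pair $(S,S_{int})$ tends to $(\frac32,\frac34)$ as $a\to+\infty$ and to $(\frac12,0)$ as $a\to-\infty$.*

**Theorem 2.** *Let $\mathcal N$ be a standard Gaussian and $s\in\mathbb R$. Times are rounded to integers.*

*(i) In the critical window,*
$$d\left(\sqrt n\Big[\frac{\log n}{4\langle x^2\rangle}+s\sqrt{\frac{\Sigma(x^2)\log n}{4\langle x^2\rangle^3}}\,\Big]\right)\to\mathbb P(\mathcal N>s).$$

*(ii) For fixed $0<\beta<1$, $d\big(\frac14(1-\beta)n(\log n+s)\big)$ tends to $1$ if $n\to\infty$ and then $s\to-\infty$. It tends to $0$ if $n\to\infty$ and then $s\to+\infty$.*

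*(iii) For fixed $\beta>1$, let $m_*>0$ solve $m_*=\tanh\beta m_*$, and put*
$$\kappa=1-\beta(1-m_*^2),\qquad\gamma=\frac{m_*-\kappa}{m_*+\kappa},\qquad t_*=\frac{\log n}{2m_*\log(1/\gamma)}.$$
*Then $d\big(t_*+s\sqrt{(1-m_*)t_*/m_*}\big)\to\mathbb P(\mathcal N>s)$.*

Below, $c$ and $C$ are positive constants independent of $n$, and $n$ is large.

### B. Diluted random graphs

If the seed has the sign shared by a group of $N$ spins, the size $K$ of its cluster is that of the component of a given vertex in the random graph $G(N,p)$. Thus
$$\mathbb P(K=k)=\binom{N-1}{k-1}c_k\,q^{k(N-k)},$$
where $c_k$ is the probability that $G(k,p)$ is connected. We use the following known facts.

**(G1)** Ráth's formula [12, Prop. 1.1] gives, for $1\le j\le N$,
$$\mathbb E\Big[q^{-jK}\prod_{i=0}^{j-1}\Big(1-\frac K{N-i}\Big)\Big]=1-\frac jN,\qquad \mathbb E\Big[q^{jK}\prod_{i=1}^{j}\Big(1-\frac K{N+i}\Big)^{-1}\Big]\le1+\frac jN .$$

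**(G2)** Let $\zeta(y)>0$ solve $1-\zeta=e^{-y\zeta}$ for $y>1$, so that $\zeta(1+\epsilon)\sim2\epsilon$. If $Np$ is bounded and $(Np-1)^3N\to\infty$, the largest ("giant") cluster has size $(1+o_P(1))\zeta(Np)N$ [13]. If $Np\to1$, domination by a branching process and the Otter–Dwass formula give
$$\mathbb P(K\ge k)\le(2+o(1))(Np-1)_++Ck^{-1/2}.$$

**(G3)** By [14, Sec. 1], $c_k=(1-q^k)^{k-1}T_k$. Here $T_k$ is the probability that, when $k-1$ balls fall independently into bins $1,\dots,k$ with weights $q^i$, the first $i$ bins receive at least $i$ balls for all $i<k$. Moreover $T_k\sim(kp)^2/2$ when $k^{-3/2}\ll p\ll1/k$. Comparison with uniform weights gives $T_k\ge1/k$. Hence $T_k\ge c(1/k+k^2/n^2)$ for $k=O(n^{3/4})$.

**(G4)** For $Np$ in a compact subset of $(0,1)$, $\mathbb EK=(1-Np)^{-1}+O(1/N)$ and $\mathbb EK^2=O(1)$ [12, Thm. 1.4]. For $Np$ in a compact subset of $(1,\infty)$, the size of the giant differs from $\zeta(Np)N$ by $O(\sqrt N)$ in mean square and obeys a Gaussian local limit theorem [5,15]. In both cases all clusters other than the giant have size $O(\log N)$ with probability $1-O(1/N)$ [13].

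## III. Reduction to the Magnetization

The magnetization is itself a Markov chain, with kernel $\bar P$. Given its path, each step flips a uniformly chosen subset, of known size $k$, of a group of known sign and size $N$. Let $W_t$ be the total number of spins flipped in $t$ steps. Put $\theta=\operatorname{artanh}m$ and
$$\Lambda_t=\sum_{r=1}^t|\theta_r-\theta_{r-1}|\ \ge\ 2W_t/n .$$

### A. The distance from equilibrium

For an upper bound we adapt the trace computation for the Bernoulli–Laplace chain [16]. Fix the path. Let $\Pi$ be the resulting kernel between the initial and final slices of constant magnetization. Its adjoint $\Pi^*$, for the uniform measures, is the kernel of the reversed path. By symmetry, each row of $\Pi$ is at chi-square distance $\operatorname{tr}\Pi\Pi^*-1$ from uniform.

Functions on a slice are spanned by the products $f=\prod_{i\le j}(\sigma_{a_i}-\sigma_{b_i})$ over $j\ge0$ disjoint pairs of sites [17]. Those of degree $j$ span at most $\binom nj$ dimensions.

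Once the two spins of a pair agree, exchange symmetry makes all later expectations of $f$ vanish. Hence $\Pi\Pi^*$ multiplies $f$ by the probability that $j$ marked plus spins and $j$ marked minus spins all escape flipping. A step and its reversal contribute to this probability at most
$$\Big[\Big(1-\frac kN\Big)\Big(1-\frac k{n-N+k}\Big)\Big]^j=e^{-2j|\Delta\theta|}.$$
So the trace is at most $\sum_j\binom nje^{-2j\Lambda_t}\le\exp(ne^{-2\Lambda_t})$. Averaging over paths,
$$\|P^t(\sigma,\cdot)-\pi\|_{TV}\le\|\bar P^t(M,\cdot)-\bar\pi\|_{TV}+\mathbb E\min\Big\{1,\sqrt{\exp(ne^{-2\Lambda_t})-1}\Big\}.\tag{1}$$

For a lower bound we use the overlap with the initial state, as in [18]. Take $\beta<1$ or $\beta$ in the window, let $t\le n^2$, and start from equilibrium. With probability $1-o(1)$, $|m|\le n^{-1/5}$ throughout.

Let $N_t^+$ count the plus spins, let $U_t$ count the sites that are plus at both times $0$ and $t$, and put $D_t=U_t-N_0^+N_t^+/n$. Given $\sigma_0$ and the path, each step changes $U$ by a hypergeometric variable. The mean of $D$ is thereby multiplied by $1-k/N$, and its variance $v$ becomes at most $(1-k/n)v+k/4$. Hence $D_t$ has conditional variance at most $n/4$ and conditional mean
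$$(1+o(1))\,\frac n4\,\exp\big[-(2+O(n^{-1/5}))W_t/n\big].$$
If $\sigma_t$ is replaced by an independent equilibrium sample, $D_t$ has mean zero and variance at most $n/4$. Chebyshev's inequality at the threshold $e^{2\omega}\sqrt n/10$ gives, for each $\omega>0$,
$$d(t)\ge\mathbb P_\pi\big(W_t/n\le\tfrac14\log n-\omega\big)-Ce^{-4\omega}-o(1).\tag{2}$$

### B. The spectrum

Eigenfunctions of $P$ that are symmetric in the spins are eigenfunctions of $\bar P$. From any other eigenfunction, subtracting its image under a suitable transposition produces one that is antisymmetric in two spins.

On such functions $P$ acts as the chain that starts with these two spins opposite and is killed when either is flipped. This is a nonnegative matrix. Its spectral radius is an eigenvalue, and equals that of the lumped kernel $\bar P(M,M')(1-k/N)$. Conjugation by $\sqrt{1-m^2}$ turns the latter into
$$\tilde P(M,M')=\bar P(M,M')\,e^{-|\theta-\theta'|},$$
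which is self-adjoint for $\bar\pi$. If $\tilde\lambda$ is its largest eigenvalue, then
$$1/\tau_{rel}=\min\{\text{absolute gap of }\bar P,\ 1-\tilde\lambda\}.\tag{3}$$

Negative eigenvalues of $\bar P$ are harmless. For $M\ge0$ we have $\bar\pi(M-2)\ge c\bar\pi(M)$, and clusters of sizes one and two have probability at least $c$. So each edge of the triangle $M,M-2,M-4$ carries stationary flow at least $c\bar\pi(M)$. Write $2f(M)$ as an alternating sum of $f+f'$ over these edges, and treat $M<0$ symmetrically. With inner products and norms taken in $L^2(\bar\pi)$, this yields
$$(f,(I+\bar P)f)=\tfrac12\sum\bar\pi(M)\bar P(M,M')\big(f(M)+f(M')\big)^2\ge c\|f\|^2.\tag{4}$$

### C. An exact drift formula

Put $w=m$ if the seed is a plus spin and $w=-m$ otherwise. Its group has size $N=n(1+w)/2$ and is chosen with probability $N/n$. With $u=2K/n$ and $w'=w-u$, the new value of $m$ is $\pm w'$. We write $\mathbb E$ for the average over one step, $\mathbb E_w$ for the average given the group, and $\Delta$ for the change in one step.

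Define
$$\varphi(w)=(1+w)e^{-\beta w},\qquad Z=\frac{\varphi(w')}{\varphi(w)}-1=q^{-K}\Big(1-\frac KN\Big)-1 .$$
The cases $j=1,2$ of (G1) say that
$$\mathbb E_wZ=-\frac1N,\qquad\mathbb E_wZ^2=\frac{\mathbb E_w[q^{-2K}(1-K/N)K]}{N(N-1)}.\tag{5}$$
Split $\varphi=1-\Phi+\Psi$, where
$$\Phi(w)=1-\cosh\beta w+w\sinh\beta w,\qquad\Psi(w)=w\cosh\beta w-\sinh\beta w .$$
Since $\Phi$ is even, it is a function of $|m|$. Averaging the first identity in (5) over the two groups gives
$$\mathbb E\Delta\Phi=\frac{2(1-\Phi(m))}n-\mathbb E\int_{w'}^w\Psi'(v)\,dv,\qquad\Psi'(v)=\beta v\sinh\beta v+(1-\beta)\cosh\beta v .\tag{6}$$

## IV. Finite Size Scaling Analysis

In this section $\beta=1+an^{-1/2}$. Then $\Phi(m)\asymp m^2$ on $[-1,1]$, and we put $Y=2\sqrt n\,\Phi(m)\asymp x^2$.

### A. A single step

Suppose first that $|m|\le n^{-1/5}$. We write $\tilde O(b_n)$ for a quantity bounded uniformly by $C(1+|x|)^Cb_n$, and $\tilde o(b_n)$ when the bound has an additional factor tending to zero. For example, $Y=x^2+\tilde o(1)$.

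Let $\delta=n^{-5/9}$ and $j=\lceil n^{7/12}\rceil$. The function $\log(1+Z)$ is concave in $u$ and vanishes at $u=0$. For $u=O(n^{-1/5})$,
$$\log(1+Z)=\big(w+O(w^2+n^{-1/2})\big)u-(1+o(1))u^2/2 .$$
Hence $\{Z<-\delta\}=\{K\ge k_1\}$, where
$$k_1\le(1+o(1))nw_++o(n^{3/4})=O(n^{4/5}).$$

For $K\le k_1$ the two integrands in (G1) equal $(1+Z)^{\pm j}e^{O(j^2k_1/n^2)}$, and $j^2k_1/n^2\to0$. The first is nonnegative, so Markov's inequality bounds $\mathbb P(Z>\delta)$. The second is log-convex in $K$, equals $1$ at $K=0$ and exceeds $1$ at $k_1$. It therefore increases beyond $k_1$, and Markov's inequality bounds $\mathbb P(K\ge k_1)$. Together,
$$\mathbb P(|Z|>\delta)\le C\exp(-n^{1/36}/2).\tag{7}$$
This event is negligible in all expectations below. Off it, $u$ and $w'$ are $\tilde O(n^{-1/4})$.

Summing the tail bound of (G2) over $k\le k_1$ gives $\mathbb E_wK\le2nw_+^2+\tilde o(\sqrt n)$. The matching lower bound is supplied by the giant when $w\ge n^{-3/10}$, and is trivial otherwise. With (5) we obtain
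$$\sqrt n\,\mathbb Eu=2x^2+\tilde o(1),\qquad\mathbb Eu^2=\tilde O(n^{-3/4}),\qquad n^{3/2}\mathbb EZ^2=4x^2+\tilde o(1).\tag{8}$$

Between $w'$ and $w$ we have $\Psi'(v)=v^2-an^{-1/2}+\tilde O(1/n)$ and $\Phi'(v)=v+\tilde O(n^{-3/4})$. Consequently
$$\Delta\Phi=-\varphi(w)Z+\tilde O(n^{-1/2})u,\qquad u(w+w')=2\varphi(w)Z+\tilde O(n^{-1/2})u.\tag{9}$$
Now $3\int_{w'}^wv^2dv=um^2+w'u(w+w')$. By (9), (5) and (7), the last term has mean
$$2\,\mathbb E[\varphi(w)(w-u)Z]+\tilde O(n^{-5/4})=\tilde O(n^{-5/4})+O(\delta\,\mathbb Eu)=\tilde o(1/n).$$
Inserting this in (6), and using (8) and (9) for the second moment, we find
$$\sqrt n\,\mathbb E\Delta Y=4+4ax^2-\tfrac43x^4+\tilde o(1),\qquad\sqrt n\,\mathbb E(\Delta Y)^2=16x^2+\tilde o(1).\tag{10}$$
Off the event in (7) we also have $\Delta Y=\tilde O(n^{-1/18})$.

Call $g(x)=h(x^2)$ with $h\in C_c^\infty(\mathbb R)$ a test function, and put $g_n=h(Y)$. Define $\mathcal A=\sqrt n(I-\bar P)$ and $\tilde{\mathcal A}=\sqrt n(I-\tilde P)$. Taylor's formula and (10) give $\mathcal Ag_n=-Lg+\tilde o(1)$. Off the event in (7), $1-e^{-|\Delta\theta|}=(1+o(1))u$, so by (8) the operator $\tilde{\mathcal A}$ adds the term $2x^2g$. The region $|m|>n^{-1/5}$ has mass $O(e^{-cn^{1/5}})$. Therefore
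$$\|\mathcal Ag_n+Lg\|\to0,\qquad\|\tilde{\mathcal A}g_n+Lg-2x^2g\|\to0.\tag{11}$$

We also need a bound for all $m$. On $[-1,1]$ we have $\Psi'(v)\ge\beta^2v^2-Cn^{-1/2}$, and $\int_{w'}^wv^2dv\ge um^2/4$. Thus (6) gives
$$\mathbb E\Delta\Phi\le2/n-(\beta^2m^2/4-Cn^{-1/2})\,\mathbb Eu .$$
For bounded $x$, $\mathbb Eu=O(n^{-1/2})$ by (8). For $|x|\ge1$, $\mathbb Eu\ge cm^2$ by (G2). Hence, in every state,
$$\sqrt n\,\mathbb E\Delta Y\le C-cY^2.\tag{12}$$

### B. Regularity of slow modes

Let $\mathcal E(f)=(f,\mathcal Af)$. Fix $R$, on which constants may depend, and consider states with $|x|\le R+1$. On these, $\bar\pi\asymp n^{-3/4}$.

For $M'=M-2k$ and $N=(n+M)/2$, (G3) gives
$$\bar P(M,M')=\frac{kT_k}{n(1-q^k)}\;\mathbb P\big(\mathrm{Bin}(N,1-q^k)=k\big).$$
The binomial has mean $k+k(M+M')/2n+O(kn^{-1/2})$.

Put $\ell(M)=n/\sqrt{\max(|M|,n^{2/3})}$ and suppose $|M+M'|\le C\ell(M)$. The mean is then $k+O(\sqrt k)$, so the binomial probability is at least $c/\sqrt k$. It follows that
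$$\bar P(M,M')\ge c\big(k^{-3/2}+k^{3/2}/n^2\big)\ge cn/\ell(M)^3 .\tag{13}$$
For the last step, the bracket is always at least $2/n$, and $k\ge|M|/2$ once $|M|/n^{2/3}$ is large. By symmetry (13) also holds when $M'>M$.

Cut the nonnegative states into consecutive intervals $I_i$, each with length $\ell_i$ comparable to $\ell$ on it. Let $B_i=I_i\cup(-I_i)$. By (13), every point of $I_i\cup I_{i+1}$ communicates with every point of its mirror image. The Poincaré inequality of the complete bipartite graph then gives
$$\sum_{M\in B_i\cup B_{i+1}}\big(f(M)-\text{average of }f\text{ on }B_i\cup B_{i+1}\big)^2\le C\ell_i^2n^{-3/4}e_i .$$
Here $e_i$ is the contribution of these pairs to $\mathcal E(f)$, so $\sum_ie_i\le C\mathcal E(f)$.

Let $\hat f$ be the even function equal on each $B_i$ to the average of $f$ there. Neighboring values of $\hat f$ differ by at most $(C\ell_in^{-3/4}e_i)^{1/2}$. Since $\ell_i\le Cn^{2/3}$, summation and the Cauchy–Schwarz inequality give, on $|x|\le R+1$,
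$$\|f-\hat f\|^2\le Cn^{-1/6}\mathcal E(f),\qquad|\hat f(x)-\hat f(x')|^2\le C\big(|x-x'|+n^{-1/12}\big)\mathcal E(f).\tag{14}$$

To control large $x$, recall that reversibility implies $(f,(I-\bar P)f)\ge\bar\pi\big(f^2(1-\bar PG/G)\big)$ for every positive $G$. Taking $G=1+Y$ and using (12),
$$\bar\pi(f^2Y)\le C\big(\mathcal E(f)+\|f\|^2\big).\tag{15}$$

Say that $f_n\to f\in L^2(\mu)$ if $f$ is even and $\|f_n-g_n\|\to\|f-g\|_\mu$ for every test function $g$. Inner products then converge too. By (14), (15) and the Arzelà–Ascoli theorem, every sequence with $\|f_n\|^2+\mathcal E(f_n)$ bounded has a convergent subsequence.

### C. The scaling functions

Conjugation by $e^{-V/2}$ turns $-L$ and $-L+2x^2$ into Schrödinger operators with confining potentials. Both therefore have compact resolvent, and the test functions form a core for their even parts.

By (11) and the min–max principle, the $i$th eigenvalue of $\mathcal A$ is asymptotically at most the $i$th even eigenvalue of $-L$. Conversely, take orthonormal eigenfunctions of $\mathcal A$ with bounded eigenvalues. Along a subsequence they converge to orthonormal even functions. By (11), each limit satisfies $\langle f\,(-Lg)\rangle=\lambda\langle fg\rangle$ for all test functions $g$, and is thus an eigenfunction. Hence the eigenvalues of $\mathcal A$ converge to $0,\lambda_2,\lambda_4,\dots$.

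The same argument applies to $\tilde{\mathcal A}$, because $(f,\tilde{\mathcal A}f)\ge\frac12\mathcal E(f)$. This inequality follows from $f^2+f'^2-2yff'\ge\frac12(f-f')^2$ for $0\le y\le1$. So $\sqrt n(1-\tilde\lambda)$ converges to the lowest eigenvalue of
$$-L+2x^2=(-L+2V'')+2a .$$

We now use the standard supersymmetric pairing. We have $-L=2\partial^*\partial$ and $-L+2V''=2\partial\partial^*$, and $\partial^*$ has no kernel in $L^2(\mu)$. The spectrum of $-L+2V''$ is therefore $\lambda_1,\lambda_2,\dots$. With (3) and (4),
$$\sqrt n/\tau_{rel}\to\min\{\lambda_2,\lambda_1+2a\}.\tag{16}$$

Next let $f_n=|x|-\bar\pi(|x|)$, so that $\tau_{int}=\sqrt n\,(f_n,\mathcal A^{-1}f_n)/\|f_n\|^2-\frac12$. By (16), the centered functions $\mathcal A^{-1}f_n$ have bounded norm and energy. By (11), their only limit point is $(-L)^{-1}(|x|-\langle|x|\rangle)$. Hence
$$\tau_{int}/\sqrt n\to\Sigma(|x|)/(2\,\mathrm{Var}_\mu|x|).$$
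Multiplying by $\chi/\sqrt n$ gives both formulas of Theorem 1.

As $a\to+\infty$, $\mu$ concentrates at $\pm\sqrt{3a}$, where $V''=2a$. Laplace's method gives $\langle x^2\rangle\sim3a$, $\mathrm{Var}_\mu|x|\sim(2a)^{-1}$ and $\Sigma(|x|)\sim(2a)^{-2}$. Thus $S_{int}\to3/4$.

For $S$, note that $-L+2V''$ is equivalent to $2(-\partial^2+V'^2/4+V''/2)$. After the substitution $x=\sqrt a\,\xi$, the harmonic approximation theorem [19] applies. In units of $2a$, the critical point $x=0$ contributes the levels $0,1,2,\dots$, and each minimum of $V$ contributes $2,4,\dots$. So $\lambda_1=o(a)$ and $\lambda_2\sim2a$, whence $S\to3/2$. The slowest rate comes from the neighborhood of $M=0$, which has very small equilibrium weight.

As $a\to-\infty$, we have $V''\ge|a|$, so $\lambda_2>\lambda_1\ge2|a|$. Also $\langle x^2\rangle\sim1/|a|$ and $\mathrm{Var}_\mu\,x^2=O(a^{-2})$. Temple's inequality with the trial function $1$ shows that the lowest eigenvalue of $-L+2x^2$ is $(2+o(1))\langle x^2\rangle$. Thus $S\to1/2$, while $S_{int}\le\langle x^2\rangle/\lambda_2\to0$. This completes the proof of Theorem 1.

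### D. Cutoff

We first show, by Nash's method [20], that the magnetization mixes well before the cutoff time.

By (12) and Jensen's inequality, $y_t=\mathbb EY_t$ obeys $y_{t+1}\le y_t+n^{-1/2}(C-cy_t^2)$. So $y_{t_0}\le C$ at $t_0=\lceil\sqrt n\,\rceil$, whatever the initial state. Moreover $Y_t-Ct/\sqrt n$ is a supermartingale. Given $\eta>0$, we can therefore choose $R$ so that $|x|\le R$ throughout $[t_0,2t_0]$ with probability at least $1-\eta$.

If $f$ is supported in $|x|\le R$, then $\hat f$ vanishes on the last block, and (14) gives $\|\hat f\|_\infty^2\le C\mathcal E(f)$. Hence
$$\|f\|^2\le C\mathcal E(f)^{1/2}\|f\|_1+Cn^{-1/6}\mathcal E(f).\tag{17}$$

Let $f_r$ be the density, relative to $\bar\pi$, of $M_{t_0+r}$ on the event that $|x|\le R$ from time $t_0$ to $t_0+r$. Put $v_r=\|f_r\|^2$, so that $v_0\le Cn^{3/4}$. The killed kernel is self-adjoint and inherits (4). Using (17) and $\|f_r\|_1\le1$,
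$$v_r-v_{r+1}\ge cn^{-1/2}\mathcal E(f_r)\ge cn^{-1/2}\min\{v_r^2,\ n^{1/6}v_r\}.$$
So $v_r$ falls below $n^{1/6}$ within $O(n^{1/3}\log n)$ steps. After that, $1/v_r$ grows by $cn^{-1/2}$ per step, and $v_{t_0}\le C$. By (16), a further $C\sqrt n$ steps bring the law of $M$ within $2\eta$ of $\bar\pi$. Therefore
$$\max_M\|\bar P^t(M,\cdot)-\bar\pi\|_{TV}\to0\quad\text{whenever }t/\sqrt n\to\infty.\tag{18}$$

It remains to study $W_t$ in equilibrium, for $\hat t=t/\sqrt n\asymp\log n$. Let $\rho_n(M)=\frac12\sqrt n\,\mathbb Eu$. This function has mean $\chi/\sqrt n$ and converges to $x^2$ by (8). The martingale $W_t/n-n^{-1/2}\sum_{r<t}\rho_n(M_r)$ has variance $O(\hat t\,n^{-1/4})$, again by (8), and is negligible.

For every centered $f$, (16) gives
$$\mathbb E\Big(n^{-1/2}\sum_{r<t}f(M_r)\Big)^2\le C\,\hat t\,\|f\|^2.\tag{19}$$
Choose a test function $g$ such that $-Lg$ is within $\eta$ of $x^2-\langle x^2\rangle$ in $L^2(\mu)$. By (11) and (19), replacing $\rho_n-\chi/\sqrt n$ by $\mathcal Ag_n$ causes an error of order $\eta\sqrt{\hat t}$.

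Up to bounded terms, $n^{-1/2}\sum_{r<t}\mathcal Ag_n(M_r)$ is a martingale with bounded increments. By (10) and (19), its conditional variances sum to $\hat t\,(4\langle g'^2\rangle+o_P(1))$. As $\eta\to0$, $4\langle g'^2\rangle\to\Sigma(x^2)$. The martingale central limit theorem now gives
$$\frac{W_t/n-\langle x^2\rangle\hat t}{\sqrt{\Sigma(x^2)\,\hat t}}\Rightarrow\mathcal N.\tag{20}$$

At the time stated in Theorem 2(i), $(W_t/n-\frac14\log n)/\sqrt{\log n}$ thus converges in law to a positive multiple of $s+\mathcal N$. By (2), $\liminf d(t)\ge\mathbb P(\mathcal N>s)$.

For the upper bound, discard the first $\sqrt n(\log n)^{1/4}$ steps. By (18), the remaining path of $M$ is within $o(1)$ of a stationary one, and the loss of time is negligible in (20). Since $ne^{-2\Lambda_t}\le ne^{-4W_t/n}$, (1) gives $\limsup d(t)\le\mathbb P(\mathcal N>s)$. This proves Theorem 2(i).

## V. Wolff Dynamics away from Criticality

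### A. Above $T_c$

Fix $0<\beta<1$ and put $b=1/(1-\beta)$. Let $F(w)=(1+w)/(1-\beta(1+w))$ when the denominator is positive, and $F=\infty$ otherwise. Then $F(0)=b$, $F'(0)=b^2$, and $F''$ and $F'''$ are positive.

Local convergence to a Poisson branching process and Fatou's lemma give $\mathbb EK\ge b+cm^2-o(1)$, uniformly in $m$. Here $\Psi'\ge1-\beta$ and $0\le\Phi\le1$, so (6) yields $n\,\mathbb E\Delta\Phi\le-cm^2+o(1)$. For each $\eta'>0$, the chain therefore reaches $|m|\le\eta'$ in expected time $O(n)$.

Fix $\eta$ with $\beta(1+\eta)<1$. While $|m|\le\eta$, (G4) gives
$$\mathbb EK=\tfrac12[F(m)+F(-m)]+O(1/n)\ge b-O(1/n),\tag{21}$$
$$\mathbb E\Delta(M^2)=O(1)-2M[F(m)-F(-m)]\le C-4b^2M^2/n.\tag{22}$$
By (22), a chain started from $|m|\le\eta'$ stays in $|m|\le\eta$ for $n\log n$ steps with probability at least $1-(\eta'/\eta)^2-o(1)$. We take $\eta'/\eta$ arbitrarily small. By (22) again, $M=O_P(\sqrt n)$ after $n\log n/(4b^2)$ steps. For the next $n$ steps $|M|\le R\sqrt n$, with probability close to one if $R$ is large.

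Each single spin flip has probability at least $c/n$. Comparison with Glauber dynamics, whose gap is of order $1/n$ [11], and (4) show that $\bar P$ has absolute gap at least $c/n$. The same flips give $\|f\|_\infty^2\le Cn(f,(I-\bar P)f)$ for $f$ supported in $|M|\le R\sqrt n$.

The argument following (17) now gives $v_r-v_{r+1}\ge cv_r^2/n$, and the magnetization mixes in $O(n)$ further steps. Since $b>1$, the first term of (1) tends to zero at $t=n(\log n+s)/(4b)$.

At that time, (21) and $\mathbb EK^2=O(1)$ give $W_t/n\ge\frac14(\log n+s)-O_P(1)$ from any initial state, with an error that is tight uniformly in $s$. In equilibrium $\pi(m^2)=O(1/n)$, so they give $W_t/n=\frac14(\log n+s)+o_P(1)$. Equations (1) and (2) prove Theorem 2(ii).

### B. Below $T_c$

Fix $\beta>1$. We follow the map induced by flips of the giant, as was done for SW dynamics in [5,6,8].

By (G2), flipping the giant of the majority sends $m=|M|/n$ to $H(m)+o_P(1)$, where
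$$H(m)=(1+m)\,\zeta(\beta(1+m))-m .$$
Equivalently, $-H(m)$ is the other point at which the unimodal function $\varphi$ takes the value $\varphi(m)$. So $H$ is increasing, and $H(m)>m$ exactly when $m<m_*$. Its iterates converge uniformly to $m_*$, and
$$H'(m_*)=-\varphi'(m_*)/\varphi'(-m_*)=\gamma .$$
Since $0<\kappa<m_*^2$,
$$e^{-2\operatorname{artanh}m_*}=\frac{1-m_*}{1+m_*}<\gamma<1.\tag{23}$$

Put $y_t=|m_t|-m_*$ and fix a small $\eta>0$. Any fixed number of consecutive giant flips has probability bounded below. Thus $|y|\le\eta$ is reached in time $O_P(1)$, uniformly in the initial state, and we restart time there.

For $|y|\le2\eta$ the minority is subcritical. By (G4), a step flips the giant with probability $m_*+O(|y|+n^{-1/2})$, and then
$$y'=(\gamma+O(y))\,y+\xi,\qquad\mathbb E\xi^2=O(1/n).$$
Otherwise $y'=y+\xi$ with $\xi=O(n^{-1}\log n)$, except with probability $O(1/n)$.

Let $G_t$ count the giant flips and let $t=O(\log n)$. With probability $1-o(1)$ all the errors $\xi$ are at most $n^{-1/3}$. Then $|y_r|\le\eta\gamma_1^{G_r}+O(n^{-1/3}\log n)$ for some $\gamma_1<1$, and $\sum_{r\le t}|y_r|=O_P(1)$. The giant flips can therefore be coupled to independent trials of probability $m_*$, with $O_P(1)$ discrepancies. In particular $G_t-G_r\ge m_*(t-r)/2-O_P(1)$, uniformly in $r$. Solving the recursion,
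$$y_t=\alpha_t\,\gamma^{G_t}y_0+O_P(n^{-1/2}),\qquad c\le\alpha_t\le C.\tag{24}$$

At the time stated in Theorem 2(iii),
$$\frac{G_t-m_*t_*}{\sqrt{m_*(1-m_*)t_*}}\Rightarrow s+\mathcal N,\qquad\text{where }\gamma^{m_*t_*}=n^{-1/2}.$$
In equilibrium $y=O_P(n^{-1/2})$. Starting from $y_0\approx\eta/2$, (24) therefore gives $\liminf d(t)\ge\mathbb P(\mathcal N>s)$.

For the upper bound, (24) shows that from any initial state, with probability $\mathbb P(\mathcal N<s)-o(1)$, we have $y=O_P(n^{-1/2})$ already at time $t-(\log n)^{1/4}$.

From $|y|\le R/\sqrt n$, the pair $(\operatorname{sign}M,\sqrt n\,y)$ converges over any fixed number of steps to a limiting chain. With probability $m_*$ this chain reverses the sign, multiplies the second coordinate by $\gamma$ and adds an independent Gaussian. Otherwise it stays put.

After the first giant flip, the local limit theorem upgrades this convergence to total variation, with the Gaussians discretized. The other steps do not affect this, since they shift $M$ by tight amounts whose limiting law does not depend on $\sqrt n\,y$. The limiting chain forgets its starting point in total variation, uniformly on bounded sets. As $\bar\pi$ is concentrated on such starting points, the magnetization mixes in any diverging number of steps.

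The first term of (1) is thus at most $\mathbb P(\mathcal N>s)+o(1)$. Each giant flip adds at least $2\operatorname{artanh}(m_*-2\eta)$ to $\Lambda_t$. By (23), for small $\eta$ we get $ne^{-2\Lambda_t}\to0$ in probability, so the second term tends to zero. This proves Theorem 2(iii).

## VI. Summary and Conclusions

In the critical window the mean field Wolff algorithm relaxes in a bounded number of sweeps, so $z=0$. Both scaling functions are determined by a single quartic diffusion. The value $3/4$ of PBKD is the limit of the integrated time on the ordered side, while the true relaxation time there is twice as long.

Equilibration from the worst initial state is slower. At and above $T_c$ it occurs abruptly when $\frac14n\log n$ spins have been flipped. At $\beta=1$ this takes
$$(1+o(1))\,\frac{\Gamma(1/4)}{8\sqrt3\,\Gamma(3/4)}\,\sqrt n\,\log n$$
steps. The Gaussian profile reflects the fluctuations of the number of flipped spins. Below $T_c$ the magnetization is the last quantity to equilibrate, and the profile reflects the number of giant flips. We have not treated sequences $\beta_n\to1$ that lie outside the critical window.
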